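\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,upgreek}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Open Question}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\pam}{\ensuremath{{\sf PA}^-}}
\newcommand{\pamj}{\ensuremath{{\sf PA}^-_{\sf jer}}}
\newcommand{\futc}{\ensuremath{{\sf TCFU}_1}}
\newcommand{\D}{{\sf D}}
\newcommand{\jer}{Je\v{r}\'abek}
\newcommand{\tupel}[1]{\langle #1\rangle}
\newcommand{\sspl}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}
\newcommand{\spl}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Container Strings from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Albert Visser showed that Markov coding by $2\times2$ matrices interprets a theory of container strings in \pam, and hence that \pam\ is sequential. We give a short direct proof. The container strings are singled out by one inequality between two matrix entries, and the Editors Principle is read off from three linear equations. No theory of binary strings is needed.

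We also give a brief proof of the correspondence between the Stack Principle and Euclidean Division. Finally, we use Markov coding to show that \pam\ is still sequential when the subtraction axiom is dropped. This reproves a theorem of Emil \jer\ without definable cuts and answers a question of Visser.
\end{abstract}

\maketitle

\section{Introduction}

How much work does it take to code finite lists of arbitrary numbers in an arithmetic without induction? We show that about a page suffices.

The lists we consider are the \emph{container strings} of \cite{visser}. They can be concatenated, and every number gives a one-letter string, but no length or projection function is required. Their basic theory is called \futc. The main theorem of \cite[Section 8.6]{visser} says that a specific quantifier-free translation $\uptheta$ interprets \futc\ in \pam, with all numbers admitted as letters. It follows that \pam\ is sequential.

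We prove this theorem, for the same translation, in Section~\ref{markov}. The two later sections are independent of each other. Section~\ref{stack} treats the second result of \cite{visser} on $\uptheta$, which relates the Stack Principle to Euclidean Division. Section~\ref{nosub} shows that Markov coding also yields the sequentiality of the subtraction-free theory \pamj. Whether it does was left open in \cite[Section 8.6]{visser}.

\subsection{Earlier Work}
The matrices over $\mathbb N$ with determinant 1 form the free monoid on ${\tt A}=\sspl1101$ and ${\tt B}=\sspl1011$. This goes back to Jakob Nielsen \cite{nielsen} and was applied in metamathematics by Andrej Markov \cite{markov}. Juvenal Murwanashyaka \cite{murw} used these matrices to interpret weak theories of concatenation.

I know of two earlier proofs that \pam\ is sequential. \jer's proof \cite{jerabek} works already in \pamj. It verifies the Chinese remainder argument for G\"odel's $\upbeta$-function along a chain of four inductive classes, and then shortens to a cut.

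Visser's proof \cite{visser} codes the letter $x$ as ${\tt B}{\tt A}^x$. He first interprets a theory of binary strings in the matrices. He then interprets container strings in that string theory, shows that ${\tt A}^x$ has no substring ${\tt B}$, and composes the two interpretations. The axioms on atoms and the Editors Principle are thus verified twice, once at each level.

\subsection{What Becomes Simpler}
We never break a letter into {\tt A}'s and {\tt B}'s. Three observations take the place of the intermediate theory.
\begin{itemize}
\item A non-negative matrix $\sspl abcd$ with determinant 1 is a container string exactly when $b<d$. This condition includes the empty string, and one linear equation shows that it passes to left factors.
\item The entry $c$ behaves enough like a length to settle the axioms on the empty string and on atoms at once.
\item The symmetry of the Editors Principle lets us fix the sign of one entry of the prospective witness. Its diagonal is then visibly positive. This replaces the key lemma of \cite[Section 8.4]{visser}.
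\end{itemize}
The translation is Visser's. So are the choice of the quotient $\gamma^{-1}\alpha$ as the witness, and the use of discreteness to pass from its diagonal to its anti-diagonal. No result of \cite{visser} is assumed.

\section{Basics}

We recall the theories involved, keeping the names used in \cite{visser}.

\subsection{Arithmetical Theories}\label{arith}
The language consists of $0,1,+,\cdot,\leq$. The theory \pamj\ says that $+$ and $\cdot$ are associative and commutative with neutral elements $0$ and $1$, that $\cdot$ distributes over $+$, that $\leq$ is total and transitive, and that:
\begin{itemize}
\item $x+1\not\leq x$;
\item if $y\leq x$, then $y=x$ or $y+1\leq x$;
\item if $y\leq x$, then $y+z\leq x+z$ and $yz\leq xz$.
\end{itemize}
The theory \pam\ adds the subtraction axiom $y\leq x\to\exists z\;x=y+z$. \emph{Euclidean Division} is the principle $x\neq0\to\exists n\,\exists r\,(y=nx+r\wedge r<x)$.

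By the completeness theorem, we may argue in a model $S$ of the theory at hand. Already \pamj\ proves that $\leq$ is antisymmetric, that $x+z\leq y+z$ implies $x\leq y$, that $x\cdot0=0$, and that $0\leq x$ \cite[Lemma 2]{jerabek}. So $S$ embeds in its commutative ring of differences $R$. We put $x-y\leq u-v$ iff $x+v\leq u+y$. By the axioms, this makes $(R,+)$ a linearly ordered group with least positive element $1$, and
\begin{equation}\label{mono}
\text{if $x\in S$ and $z\leq z'$ in $R$, then $xz\leq xz'$.}
\end{equation}
In the case of \pam, the set $S$ is the whole non-negative part of $R$, so $R$ is a discretely ordered ring.

We use the pairing function $\tupel{x,y}:=(x+y)^2+x$ of \cite{jerabek}. It is injective on $S$. Indeed, $(x+y)^2\leq\tupel{x,y}<(x+y+1)^2$, so $\tupel{x,y}$ determines $x+y$, and then $x$ and $y$.

\subsection{Container Strings and Sequentiality}
The theory \futc\ has a sort of objects $x,y,\dots$ and a sort of strings $\alpha,\beta,\dots$. It has an empty string $\oslash$, a concatenation written as juxtaposition, a map $[\cdot]$ from objects to strings, and a Frege function $\digamma$ from strings to objects. Its axioms are as follows.
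\begin{enumerate}[(C1)]
\item Concatenation is associative with neutral element $\oslash$.
\item If $\alpha\beta=\oslash$, then $\alpha=\oslash$ or $\beta=\oslash$.
\item Each $[x]$ is an \emph{atom}: $[x]\neq\oslash$, and if $\alpha\beta=[x]$, then $\alpha=\oslash$ or $\beta=\oslash$.
\item \emph{The Editors Principle:} if $\alpha\beta=\gamma\delta$, then, for some $\eta$, either $\alpha=\gamma\eta$ and $\eta\beta=\delta$, or $\alpha\eta=\gamma$ and $\beta=\eta\delta$.
\item The maps $[\cdot]$ and $\digamma$ are injective.
\end{enumerate}
The \emph{Stack Principle} is the further statement that every string other than $\oslash$ has the form $\beta[x]$. An interpretation is \emph{$\mathfrak o$-direct} if its objects are all the elements of the interpreting theory, with their own identity.

As in \cite[Section 2.2]{visser}, a theory is \emph{sequential} if, for some formula $x\in z$, it proves the axioms of Adjunctive Set Theory:
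\[
\exists z\,\forall x\;x\notin z,\qquad
\forall z\,\forall y\,\exists w\,\forall x\,\big(x\in w\leftrightarrow(x\in z\vee x=y)\big).
\]
(\jer\ works with an equivalent definition that has explicit projections. The standard bootstrap from sets to projections is not repeated here.)

\section{Markov Coding}\label{markov}

In this section, $S$ is a model of \pam. The entries of our matrices will always be named as follows:
\[
\alpha=\spl abcd,\quad\beta=\spl efgh,\quad\gamma=\spl ijk\ell,\quad\delta=\spl mnop.
\]
Recall that, if $\alpha$ has determinant 1, then $\alpha^{-1}=\sspl d{-b}{-c}a$ over $R$.

\subsection{The Translation}\label{trans}
We define $\uptheta$.
\begin{itemize}
\item The objects are the elements of $S$.
\item The strings form the class $\D$ of matrices $\alpha$ over $S$ with
\[ ad=bc+1\quad\text{and}\quad b<d. \]
They are given as quadruples, with entrywise identity.
\item Concatenation is matrix multiplication.
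\item $\oslash:=\sspl1001$ and $[x]:=\sspl1x1{x+1}$.
\item $\digamma(\alpha):=\tupel{a,\tupel{b,\tupel{c,d}}}$.
\end{itemize}
All of these clauses are quantifier-free. Since $ad\geq1$, the diagonal entries of a matrix in $\D$ are at least $1$. We use this without further comment.

\begin{theorem}[\pam]\label{main}
The translation $\uptheta$ gives an $\mathfrak o$-direct interpretation of \futc.
\end{theorem}

\begin{proof}
The matrices $\oslash$ and $[x]$ are in $\D$, and $\D$ is closed under products by Lemma~\ref{product} below. Axiom (C1) is matrix algebra, and (C5) is clear. Axioms (C2) and (C3) are in Lemma~\ref{product}, and (C4) is Lemma~\ref{editors}.
\end{proof}

\subsection{Products and Atoms}

\begin{lem}[\pam]\label{shape}
If $\alpha\in\D$ and $\alpha\neq\oslash$, then $1\leq a\leq c$.
\end{lem}

\begin{proof}
If $c=0$, then $a=d=1$ and $b<1$, so $\alpha=\oslash$. Thus $c\geq1$, and $ad=bc+1\leq(b+1)c\leq dc$.
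\end{proof}

\begin{rem}
The string domain of \cite{visser} consists of $\oslash$ and the matrices over $S$ of determinant 1 with $a\leq c$ and $b\leq d$. It contains $\D$ by Lemma~\ref{shape}. Conversely, $a\leq c$ and $b=d$ would give $ad\leq bc$. So the two domains coincide, and our $\uptheta$ is Visser's translation.
\end{rem}

\begin{lem}[\pam]\label{product}
The class $\D$ is closed under products and satisfies \textup{(C2)} and \textup{(C3)}.
\end{lem}

\begin{proof}
Let $\alpha,\beta\in\D$ both differ from $\oslash$. The product
\[ \alpha\beta=\spl{ae+bg}{af+bh}{ce+dg}{cf+dh} \]
has determinant 1. Since $a\leq c$, $b<d$ and $h\geq1$, we have $af+bh<cf+dh$. So $\alpha\beta\in\D$. Moreover, $c,g\geq1$, so the lower left entry of $\alpha\beta$ is at least $2$. That entry is $0$ in $\oslash$ and $1$ in $[x]$.
\end{proof}

\subsection{The Editors Principle}

\begin{lem}[\pam]\label{editors}
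The class $\D$ satisfies \textup{(C4)}.
\end{lem}

\begin{proof}
Suppose $\alpha\beta=\gamma\delta$ in $\D$. Over $R$, put
\[ \eta:=\gamma^{-1}\alpha=\delta\beta^{-1}=\spl qrst. \]
Interchanging the two sides of $\alpha\beta=\gamma\delta$ does not affect (C4), and it replaces $\eta$ by $\eta^{-1}=\sspl t{-r}{-s}q$. So we may assume that either $r>0$, or $r=0$ and $s\geq0$. Since $\alpha=\gamma\eta$ and $\eta\beta=\delta$, it suffices to show that $\eta\in\D$.

The lower right entry of $\gamma=\alpha\eta^{-1}$ and the top row of $\beta=\eta^{-1}\delta$ give
\[ qd=\ell+rc,\qquad tm=e+ro,\qquad tn=f+rp. \]
By the first two equations, $q$ and $t$ are positive. Hence $rs=qt-1\geq0$, and so $s\geq0$ also in the case $r>0$. By the third equation, $rp\leq tn<tp$. So $r<t$, and $\eta\in\D$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\subsection{Sequentiality}
The step from strings to sets is the usual one; compare \cite[Section 5]{visser}.

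\begin{cor}\label{seq}
The theory \pam\ is sequential.
\end{cor}

\begin{proof}
Say that $x$ \emph{occurs in} $\alpha\in\D$ if $\alpha=\gamma[x]\delta$ for some $\gamma,\delta\in\D$. By (C2) and (C3), nothing occurs in $\oslash$. We claim that $x$ occurs in $\alpha[y]$ iff $x$ occurs in $\alpha$ or $x=y$.

From right to left this is clear. Suppose $\alpha[y]=(\gamma[x])\delta$. By (C4), either $\alpha=\gamma[x]\eta$, or $\alpha\eta=\gamma[x]$ and $[y]=\eta\delta$. So $x$ occurs in $\alpha$, unless we are in the second case with $\eta\neq\oslash$. Then $\delta=\oslash$ by (C3), so $\alpha[y]=\gamma[x]$. By (C4) again, one of $[x]$, $[y]$ is a right factor of the other. By (C3) and (C5), we get $x=y$.

Now let $x\in z$ mean that $z=\digamma(\alpha)$ for some $\alpha\in\D$ in which $x$ occurs. Then $\digamma(\oslash)$ is empty. We adjoin $y$ to $\digamma(\alpha)$ by taking $\digamma(\alpha[y])$. An element outside the range of $\digamma$ is empty, and we adjoin $y$ to it by taking $\digamma([y])$.
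\end{proof}

\section{The Stack Principle}\label{stack}

The next theorem is from \cite[Sections 8.7 and 8.8]{visser}, where it depends on a theorem of Naoya Kato \cite{kato}. Our proof is self-contained. The idea of replacing the pair $(x,y)$ by $(x^2,xy+1)$ is Kato's.

\begin{theorem}[\pam]
The Stack Principle holds in $\D$ iff Euclidean Division holds.
\end{theorem}

\begin{proof}
Assume Euclidean Division, and let $\alpha\in\D$ differ from $\oslash$. Write $b=na+f$ with $0\leq f<a$, and put $h:=d-nc$. Then
\[ \alpha[n]^{-1}=\spl{a-f}{f}{c-h}{h}\qquad\text{and}\qquad ah=1+fc. \]
Since $c\geq a$, we have $ah>fa$, so $h>f$. Also, $a(c-h)=(a-f)c-1\geq0$. Hence $\alpha[n]^{-1}\in\D$, as required.

Conversely, assume the Stack Principle. We divide $y$ by $x\neq0$. The cases $x=1$ and $y=0$ are trivial, so let $x\geq2$ and $y\geq1$. The matrix
\[ \spl{x^2}{xy+1}{x^2+xy-1}{y^2+xy+1} \]
is in $\D$ and differs from $\oslash$. So it equals $\beta[n]$ for some $\beta\in\D$ and some $n$. The top row gives $x^2=e+f$ and $xy+1=nx^2+f$. Since $e\geq1$ and $x\geq2$, we obtain
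\[ nx^2\leq xy+1<x(y+1)\qquad\text{and}\qquad xy<(n+1)x^2. \]
Thus $nx\leq y<(n+1)x$, and $y-nx$ is the desired remainder.
\end{proof}

\section{Markov Coding without Subtraction}\label{nosub}

Now let $S$ be a model of \pamj. We keep the definitions of Section~\ref{trans}.

\subsection{Heuristics}
Two things go wrong without subtraction. A quotient of two matrices in $\D$ need not have its entries in $S$. Also, a product of two positive elements of $R$ can be negative; see \jer's example in \cite[Appendix D]{visser}.

We meet the first problem by asking only that quotients be non-negative in $R$. We meet the second by keeping the argument linear: in every estimate, each product has a factor in $S$, so that \eqref{mono} applies. The estimates are modelled on the classical fact that a fraction strictly between two Farey neighbours has a larger denominator than either \cite[Chapter III]{hardy}.

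\subsection{End Strings}
For $\alpha,\gamma\in\D$, we define:
\begin{itemize}
\item $\gamma\sqsubseteq\alpha$ iff all entries of $\alpha\gamma^{-1}$ are non-negative in $R$.
\end{itemize}
In the language of $S$, this says that $bk\leq a\ell$, $aj\leq bi$, $dk\leq c\ell$ and $cj\leq di$. Over \pam, it is the quantifier-free form of the end-string relation of \cite[Section 4.1]{bezb}.

If $\alpha\in\D$, then $[y]\alpha\in\D$, since its second column has entries $b+yd$ and $b+(y+1)d$.

\begin{lem}[\pamj]\label{cover}
Let $\alpha,\gamma\in\D$. If $\gamma\sqsubseteq[y]\alpha$, then $\gamma\sqsubseteq\alpha$ or $\gamma=[y]\alpha$.
\end{lem}

\begin{proof}
Put $\mu:=\alpha\gamma^{-1}=\sspl qrst$. By assumption, $[y]\mu$ is non-negative. In particular,
\[ r+yt\geq0,\qquad s':=q+(y+1)s\geq0,\qquad t':=r+(y+1)t\geq0. \]
From $\gamma=\mu^{-1}\alpha$, we read off
\[ i=ta-rc,\qquad j=tb-rd,\qquad\ell=qd-sb. \]
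If $t\leq0$, then $r\geq-yt\geq0$, so $i\leq0$, which is false. Hence $t\geq1$.

\emph{Suppose $s\geq0$.} Then $qd=\ell+sb>0$, so $q>0$. If $r\leq-1$, then, using $\alpha=\mu\gamma$, we find
\[ j=tb-rd\geq d=sj+t\ell\geq\ell. \]
This contradicts $\gamma\in\D$. So $r\geq0$, and $\gamma\sqsubseteq\alpha$.

\emph{Suppose $s\leq-1$.} Then $q\geq y+1$, because $s'\geq0$. Also, $t'=(r+yt)+t\geq1$. Using the lower right entry of $[y]\alpha=([y]\mu)\gamma$, we find
\[ \ell=qd-sb\geq(y+1)d+b=s'j+t'\ell\geq\ell. \]
So equality holds throughout. As $d,\ell\geq1$, this forces $q=y+1$ and $t'=1$. From $t'=1$ we get $t=1$ and $r=-y$. From $s'=(y+1)(1+s)\geq0$ we get $s=-1$. Thus $\mu=\sspl{y+1}{-y}{-1}1=[y]^{-1}$, that is, $\gamma=[y]\alpha$.
\end{proof}

\subsection{Sets}
We obtain \jer's theorem with an existential membership formula and an explicit adjunction.

\begin{theorem}[\jer]
The theory \pamj\ is sequential.
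\end{theorem}

\begin{proof}
Say that $x$ \emph{occurs in} $\alpha\in\D$ if $[x]\beta\sqsubseteq\alpha$ for some $\beta\in\D$. Nothing occurs in $\oslash$, since the lower left entry of $([x]\beta)^{-1}$ is $-(e+(x+1)g)<0$. We claim that $x$ occurs in $[y]\alpha$ iff $x$ occurs in $\alpha$ or $x=y$.

From right to left, note that $\sqsubseteq$ is reflexive and that, by \eqref{mono}, left multiplication by $[y]$ preserves non-negative matrices. Conversely, suppose $[x]\beta\sqsubseteq[y]\alpha$. By Lemma~\ref{cover}, either $x$ occurs in $\alpha$ or $[x]\beta=[y]\alpha$. In the latter case, the second columns give $h=d$ and $f+xd=b+yd$. If $x<y$, then $f+xd<(x+1)d\leq b+yd$, since $f<h=d$. The case $y<x$ is symmetric. So $x=y$.

Let $x\in z$ mean that $z=\digamma(\alpha)$ for some $\alpha\in\D$ in which $x$ occurs. We conclude as in Corollary~\ref{seq}, now adjoining $y$ to $\digamma(\alpha)$ by taking $\digamma([y]\alpha)$.
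\end{proof}

\section{Coda}

Over \pam, the inequality $b<d$ gives container strings directly. Over \pamj, it still gives adjunctive sets. Our argument does not give the Editors Principle there, since that principle asks for a witness with entries in the model.

\begin{ques}
Is there a quantifier-free $\mathfrak o$-direct interpretation of \futc\ in \pamj?
\end{ques}

\end{document}
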